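\documentclass[tightenlines,eqsecnum,floats,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Mch}{M_{\rm Ch}}

\begin{document}

\title{Sharp mass limits for a charged white dwarf with an arbitrary charge distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A net electric charge can support a white dwarf above the Chandrasekhar mass $\Mch$, and such stars have been suggested as progenitors of overluminous type Ia supernovae. Existing models prescribe the charge profile. Here we determine the largest mass that a given charge can support when the profile is free. It is the mass of a hollow Lane-Emden sphere, and for small charge $Q$ it exceeds $\Mch$ by a term of order $Q^{3/2}$, against $Q^2$ for a charge density proportional to the mass density. We then show that every profile which outperforms the proportional one is convectively unstable: a stable star of uniform composition obeys $M\le \Mch(1-Q^2/4\pi\varepsilon_0GM^2)^{-3/2}$. Both limits are sharp, and both are extended to full general relativity. A star of $2.1M_\odot$ needs more than $0.86\times10^{20}$ C however the charge is arranged, and more than $1.66\times10^{20}$ C to be stable.
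\end{abstract}

\maketitle

\section{Introduction}

The brightness of a few type Ia supernovae points to progenitors of $2.1M_\odot$ to $2.8M_\odot$, far above the Chandrasekhar mass \cite{Howell06,Scalzo10,Taubenberger11}. A strong magnetic field is one candidate for the missing support \cite{Das13}, although the stability of such stars is disputed \cite{CFD13}. Liu, Zhang and Wen \cite{LZW14} proposed a net electric charge instead. For a Newtonian polytrope of index $3$ whose charge density is proportional to its mass density, they found
\be\label{LZW}
M=\Mch\left(1-\frac{Q^2}{M^2}\right)^{-3/2}.
\ee
We use units with $G=c=4\pi\varepsilon_0=1$, in which $1M_\odot$ corresponds to $1.71\times10^{20}$ C and $Q^2/M^2$ is the quantity $\alpha^2\beta$ of \cite{LZW14}. The required charge is enormous, and those authors asked whether a different distribution could lower it substantially. How much mass can a given charge support at best? Can the best arrangement be stable? Does general relativity allow more? These are the questions we answer here.

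Most work on charged stars solves the equilibrium equations \cite{Bekenstein71} for a chosen profile. The proportional profile was used for compact stars in \cite{Ray03,Arbanil13}. Carvalho et al.\ \cite{Carvalho18} placed the charge of a relativistic white dwarf in a Gaussian layer, obtained $2.203M_\odot$ with $2.058\times10^{20}$ C, and discussed radial stability. Andr\'easson's sharp inequality \cite{Andreasson09} does not depend on the profile, but it limits the compactness and gives no absolute mass limit. In two-fluid models, where the electrons move freely, the profile is determined and $|Q|/M$ is at most of order $10^{-18}$ \cite{KNY18,HK21,AH21}. We stay within the idealization of \cite{LZW14,Carvalho18}, a single fluid which carries its charge with it. To our knowledge the optimization over all profiles has not been carried out before.

We obtain two limits. Equation (\ref{main1}) holds for every charge profile. Equation (\ref{main2}) says that, once stability is required, the special solution (\ref{LZW}) becomes an upper bound for all profiles.

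Section II treats Newtonian equilibrium in three subsections, which give a comparison inequality, the sharp mass limit, and an explicit lower bound on the charge. Stability is the subject of Sec.~III. In Sec.~IV both limits are derived from the Einstein-Maxwell equations, and Sec.~V contains the conclusions.

\section{Hydrostatic Equilibrium with an Arbitrary Charge Distribution}

We consider a static spherical star of finite radius $R$. The pressure $p$ is continuous, positive for $r<R$, and zero at $R$. The mass density $\rho$ and the charge density $\rho_q$ are bounded and piecewise continuous. No monotonicity is assumed. In Newtonian theory
\be\label{hydro}
p'=-\frac{m\rho}{r^2}+\frac{qq'}{4\pi r^4},\qquad m'=4\pi r^2\rho,\qquad q'=4\pi r^2\rho_q ,
\ee
with $m(0)=q(0)=0$. We write $M=m(R)$, $Q=q(R)$ and $Q_m=\max_r|q(r)|$. If the charge density has one sign, then $Q_m=|Q|$.

The only property of the matter used in this section is
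\be\label{eos}
p\le K\rho^{4/3},\qquad K=\frac{(3\pi^2)^{1/3}\hbar}{4m_0^{4/3}},
\ee
where $m_0$ is the smallest nuclear mass per electron in the star. The cold electron gas satisfies it at every density, because an electron of momentum $k$ contributes $k^2/\sqrt{k^2+m_e^2}\le k$ to $3p$. Electron captures and the negative lattice pressure preserve it. The Chandrasekhar mass is
\be
\Mch=\omega_0M_*,\qquad M_*=\frac{4K^{3/2}}{\sqrt\pi},
\ee
where $\omega_0=2.01824$ is the dimensionless mass of the Lane-Emden sphere of index $3$. The dimensionless radius of that sphere is $\bar\xi_1=6.89685$ \cite{Chandra39}.

\subsection{a comparison inequality}

We state the inequality in a form that will also serve in general relativity. Suppose that two functions $b(r)$ and $D(r)$, with $b(0)=0$ and $D=O(r^6)$ at the center, satisfy
\be\label{hyp}
b'\ge4\pi r^2\rho,\qquad D'\le-4\pi r^4p',\qquad b(R)\le M .
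\ee
By Eq.~(\ref{hydro}), a Newtonian star gives equality in all three with
\be
b=m,\qquad D=\tfrac12(m^2-q^2).
\ee
Suppose also that, for some constants $c_1,c_2\ge0$,
\be\label{c12}
2D(r)\ge c_1b(r)^2-c_2\quad(0\le r\le R),\qquad 2D(R)\ge c_1M^2-c_2 .
\ee

Let $\tilde\rho(x)$ be any bounded spherical trial density of total mass $M$ which is continuous and positive for $x_0\le x<x_1$ and zero elsewhere. It need not be in equilibrium. With $\tilde m(x)$ its enclosed mass, define
\be
U=3K\int\tilde\rho^{1/3}d\tilde m,\qquad W=\int\frac{\tilde m\,d\tilde m}{x}=\int_{x_0}^\infty\frac{\tilde m^2}{2x^2}\,dx .
\ee
Then
\be\label{comp}
c_1W-\frac{c_2}{2x_0}\le U .
\ee
If $c_2>0$ we take $x_0>0$, and the inequality is strict. If $c_2=0$ the second term is absent and $x_0=0$ is allowed.

The proof is of Picone type and matches shells of equal enclosed mass. A similar transport argument shows that stationary states of uncharged aggregation models minimize their energy \cite{CCH21}. Define $x(r)$ by $\tilde m(x)=b(r)$, so that $4\pi x^2\tilde\rho\,x'=b'$, and put $z=r/x$. Near the center $\rho$ is bounded below by Eq.~(\ref{eos}), so $z$ is bounded and no boundary terms arise there. From Eq.~(\ref{hyp}) and $p(R)=0$,
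\be
\int_0^R\frac{D'}{x}\,dr\le-\int_0^R\frac{4\pi r^4}{x}\,p'\,dr
=\int_0^Rp\left(\frac{16\pi r^3}{x}-\frac{4\pi r^4x'}{x^2}\right)dr
\le\int_0^Rp\left(\frac{4z}{\rho}-\frac{z^4}{\tilde\rho}\right)b'\,dr .
\ee
As a function of $z$, the last bracket is largest at $z^3=\tilde\rho/\rho$, where it equals $3\tilde\rho^{1/3}\rho^{-4/3}$. By Eq.~(\ref{eos}) the last integral is therefore at most $U$. On the other hand, integration by parts, Eq.~(\ref{c12}) and $\tilde m\le M$ give
\be
\int_0^R\frac{D'}{x}\,dr=\int_{x_0}^{x(R)}\frac{D}{x^2}\,dx+\int_{x(R)}^\infty\frac{D(R)}{x^2}\,dx
\ge\int_{x_0}^\infty\frac{c_1\tilde m^2-c_2}{2x^2}\,dx .
\ee
This proves Eq.~(\ref{comp}). For $c_2>0$ the first inequality in (\ref{c12}) is strict near the center, and so is Eq.~(\ref{comp}).

\subsection{exact mass limit from the hollow Lane-Emden sphere}

For $\xi_0\ge0$, let $\theta(\xi)$ solve
\be\label{LE}
(\xi^2\theta')'+\xi^2\theta^3=0,\qquad\theta(\xi_0)=1,\qquad\theta'(\xi_0)=0 .
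\ee
Let $\xi_1(\xi_0)>\xi_0$ be its first zero, and put $\omega(\xi_0)=-\xi_1^2\theta'(\xi_1)$. Our first result is that every equilibrium with $Q_m>0$ satisfies
\be\label{main1}
\boxed{\;M<M_{\max}(Q_m)\equiv M_*\,\omega(\xi_0),\qquad\xi_0^2=\frac{\sqrt2\,Q_m}{M_*}\;}
\ee
and that no smaller continuous function of $Q_m$ can replace $M_{\max}$.

We first check that $\xi_1$ exists. The function $u=\xi\theta$ obeys $u''=-u^3/\xi^2$. If it stayed positive, it would be concave and hence nondecreasing. Then $u\ge u-\xi u'=\int_{\xi_0}^\xi u^3d\xi/\xi\to\infty$, and Sturm comparison with the oscillatory equation $v''+v/\xi^2=0$ would force a zero, a contradiction.

Now fix any $\rho_0>0$ and put
\be
a^2=\frac{K}{\pi\rho_0^{2/3}},\qquad p_0=K\rho_0^{4/3},\qquad\text{so that}\qquad4\pi a^3\rho_0=M_*,\qquad16\pi a^4p_0=M_*^2 .
\ee
The density $\tilde\rho=\rho_0\theta^3(x/a)$ between $x_0=a\xi_0$ and $x_1=a\xi_1$ is a shell of mass $M_*\omega$. Its pressure $\tilde p=K\tilde\rho^{4/3}$ obeys $d\tilde p/dx=-\tilde m\tilde\rho/x^2$. Multiplying this equation by $4\pi x^3$ and integrating, we find that the energies $W_1$ and $U_1$ of the shell satisfy
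\be\label{vir}
W_1-U_1=4\pi x_0^3p_0=\frac{M_*^2\xi_0^4}{4x_0}=\frac{Q_m^2}{2x_0}.
\ee
Thus our choice of $\xi_0$ makes the pressure on the inner wall equal to the electric stress $Q_m^2/8\pi x_0^4$ of a charge $Q_m$ spread on that wall.

Suppose that $\lambda=M/(M_*\omega)\ge1$, and take $\lambda\tilde\rho$ as the trial density. Since $|q|\le Q_m$, Eq.~(\ref{c12}) holds with $c_1=1$ and $c_2=Q_m^2$. Equation (\ref{comp}) then gives
\be
\frac{Q_m^2}{2x_0}>\lambda^2W_1-\lambda^{4/3}U_1\ge\lambda^2(W_1-U_1)\ge\frac{Q_m^2}{2x_0},
\ee
which is impossible. This proves Eq.~(\ref{main1}).

To see that the limit is sharp, fill the cavity with a light charged core. For $r\le x_0$ and $j>0$ set
\be\label{core}
\rho=\rho_0e^{j(r^2/x_0^2-1)},\qquad p=K\rho^{4/3},\qquad q^2=m^2+8\pi\int_0^rr^4p'\,dr .
\ee
This solves Eq.~(\ref{hydro}) with a bounded positive charge density. Continue it beyond $x_0$ as an uncharged polytrope. As $j\to\infty$ we have $m(x_0)\to0$ and $Q^2\to8\pi x_0^4p_0=M_*^2\xi_0^4/2$. The initial data of the envelope tend to those in Eq.~(\ref{LE}). Since the zero $\xi_1$ is simple, the total mass tends to $M_*\omega(\xi_0)$. The same construction works for the ideal electron gas if we first let $\rho_0\to\infty$ at fixed $j$, because its scaled structure equation tends to the Lane-Emden equation, exactly as for a neutral star \cite{Chandra39}.

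The function $\omega$ obeys a simple identity. Both $v=\partial\theta/\partial\xi_0$ and the homology mode $y=\theta+\xi\theta'$ solve the linearized Lane-Emden equation, so $\xi^2(yv'-vy')$ is constant. At $\xi_0$ we have $v=0$, $v'=1$ and $y=1$. At $\xi_1$ we have $y=-\omega/\xi_1$, $y'=0$ and $\xi_1^2v'=-d\omega/d\xi_0$. Hence
\be
\omega\frac{d\omega}{d\xi_0}=\xi_0^2\,\xi_1(\xi_0).
\ee
It follows that $M_{\max}$ is strictly increasing. Since $\xi_1\to\bar\xi_1$ and $\omega\to\omega_0$ as $\xi_0\to0$, for small charge
\be\label{small}
\frac{M_{\max}}{\Mch}=1+\frac{\bar\xi_1\xi_0^3}{3\omega_0^2}+o(\xi_0^3)\simeq1+2.72\left(\frac{Q_m}{\Mch}\right)^{3/2}.
\ee
The corresponding expansion of Eq.~(\ref{LZW}) is $1+\frac32(Q/\Mch)^2$, so optimizing the profile changes the exponent. Moreover, the strict inequality (\ref{main1}) applies to the solution (\ref{LZW}) itself. At every nonzero charge, therefore, the proportional profile can be outperformed.

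\subsection{explicit lower bound on the charge}

For $M>\Mch$ define $\delta=1-(\Mch/M)^{2/3}$, so that Eq.~(\ref{LZW}) reads $|Q|=M\delta^{1/2}$. For an arbitrary profile we have
\be\label{closed}
Q_m>C\,M\,\delta^{2/3},\qquad C=\frac{1}{\sqrt2\,\omega_0}\left(\frac{9\omega_0^2}{2\bar\xi_1}\right)^{2/3}\simeq0.672 .
\ee

To derive this, start from the ordinary Lane-Emden sphere, $\xi_0=0$. Its energies are $U_0=W_0=3\Mch^2/(2a\bar\xi_1)$ \cite{Chandra39}, and its central pressure is $p_0=\int\tilde m\,d\tilde m/(4\pi x^4)$. Move each shell from $x$ to $(x^3+x_0^3)^{1/3}$, which preserves its density, and then multiply the density by $\lambda=M/\Mch$. Convexity gives $(x^3+x_0^3)^{-1/3}\ge1/x-x_0^3/(3x^4)$, so
\be
U=\lambda^{4/3}W_0,\qquad W\ge\lambda^2\left(W_0-\frac{4\pi}{3}x_0^3p_0\right).
\ee
With $\eta=x_0/a$, $c_1=1$ and $c_2=Q_m^2$, Eq.~(\ref{comp}) implies
\be
\frac{Q_m^2}{M^2}\ge\frac{3\delta}{\bar\xi_1}\,\eta-\frac{\eta^4}{6\omega_0^2}\qquad\text{for all }\eta>0 .
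\ee
In particular $Q_m>0$, so the inequality is strict. The choice $\eta^3=9\omega_0^2\delta/(2\bar\xi_1)$ gives Eq.~(\ref{closed}). By Eq.~(\ref{small}), the bound is asymptotically exact as $\delta\to0$.

The least possible charge is thus at least $C\delta^{1/6}$ times that of the proportional profile. The saving is arbitrarily large very close to $\Mch$, but it is less than a factor of two for all $M\ge2.1M_\odot$. Some values are listed in Tab.~\ref{tab}.

\begin{table}
\caption{\label{tab}Lower bounds on the charge in units of $10^{20}$ C, rounded down, for $\Mch=1.46M_\odot$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$M/M_\odot$ & $\delta$ & any profile, Eq.~(\ref{closed}) & stable profile, Eq.~(\ref{main2})\\
\hline
2.1 & 0.215 & 0.86 & 1.66\\
2.2 & 0.239 & 0.97 & 1.84\\
2.4 & 0.282 & 1.18 & 2.18\\
2.8 & 0.352 & 1.60 & 2.84\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The Mass Limit of the Stable Charged White Dwarf}

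The virial test of \cite{LZW14} and the turning point test of \cite{Carvalho18} do not examine convective motion. Let the composition be uniform, so that $p=p(\rho)$, and let the specific charge $s=\rho_q/\rho=dq/dm$ be piecewise continuously differentiable. An element displaced by $\Delta r$ in pressure balance has the density of its new surroundings, but keeps its own $s$. The net force on it per unit volume is $-\rho\,(q/r^2)\,s'\Delta r$. Convective stability therefore requires
\be\label{conv}
q\,s'\ge0 ,
\ee
with the same sign rule at jumps of $s$. This is the static case of the criterion found by Schroven et al.\ \cite{Schroven24} for a charged fluid in an external field.

The self-fields of the star do not remove this requirement. Suppose that $qs'<0$ in some layer, and let $f(r)$ be smooth and supported there. Take a vector field $\bm\zeta$ with radial component $fY_{\ell0}$, $\ell\ge1$, and choose its tangential part so that $\nabla\cdot(\rho\bm\zeta)=0$. The flow of $\bm\zeta$ leaves $\rho$ unchanged, and with it the internal and gravitational energies. The first two variations of $s$ are $-\bm\zeta\cdot\nabla s$ and $(\bm\zeta\cdot\nabla)^2s$. The electric energy is stationary, and after an integration by parts its second variation is
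\be
\int\rho\,q\,s'f^2\,dr+\iint\frac{\sigma(\bm r)\sigma(\bm r')}{|\bm r-\bm r'|}\,d^3r\,d^3r',\qquad\sigma=-\rho s'fY_{\ell0}.
\ee
The first term is negative and independent of $\ell$. The second is $O(1/\ell)$ by the multipole expansion. For large $\ell$ the displacement lowers the energy, so the star is unstable by the energy principle.

Our second result is that every equilibrium obeying Eqs.~(\ref{eos}) and (\ref{conv}) has $|Q|<M$ and
\be\label{main2}
\boxed{\;M\le\Mch\left(1-\frac{Q^2}{M^2}\right)^{-3/2}\;}
\ee
For $M>\Mch$ this is the same as $|Q|\ge M\delta^{1/2}$.

To prove it, first integrate $D'=-4\pi r^4p'$ to obtain $M^2-Q^2=32\pi\int_0^Rr^3p\,dr>0$. Next, Eq.~(\ref{conv}) says that $|q|$ is a convex function of $m$ wherever $q\ne0$. A convex function that has risen from zero cannot return to zero. Hence $q$ vanishes up to some radius $r_1\ge0$, keeps one sign beyond it, and satisfies
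\be\label{chord}
|q|\le|Q|\,\frac{m}{M}.
\ee
Equation (\ref{c12}) therefore holds with $c_1=1-Q^2/M^2$ and $c_2=0$. Take as the trial density the ordinary Lane-Emden sphere multiplied by $\lambda=M/\Mch$. Then Eq.~(\ref{comp}) reads $c_1\lambda^2W_0\le\lambda^{4/3}W_0$, which is Eq.~(\ref{main2}).

The solution (\ref{LZW}) has $s'=0$ and attains equality. Thus the proportional profile is optimal among all profiles allowed by Eq.~(\ref{conv}), and every star that reaches the same mass with less charge is unstable.

A composition gradient does not evade this conclusion in a star whose pressure decreases strictly outward. Let $n(r)$ be $m_0$ times the number of electrons inside $r$, so that $n\le m$, and let a dot denote $d/dn$. The electron pressure depends only on $\rho_n=n'/4\pi r^2$, and $p\le K\rho_n^{4/3}$. A displaced element adopts the surrounding $\rho_n$ and keeps its own $\dot m$ and $\dot q$, so the buoyancy condition becomes $m\ddot m-q\ddot q\le0$. Since $p$ decreases, $L=\sqrt{m^2-q^2}=\sqrt{2D}$ is positive for $r>0$, and
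\be
L\ddot L=m\ddot m-q\ddot q-\frac{(m\dot q-q\dot m)^2}{L^2}\le0 .
\ee
Thus $L$ is concave in $n$ and vanishes at the center, so $L/n\ge L(R)/n(R)\ge\sqrt{1-Q^2/M^2}$. Equations (\ref{hyp}) and (\ref{c12}) hold with $b=n$, with $\rho_n$ in place of $\rho$, and with the same $c_1$ and $c_2$. Equation (\ref{main2}) follows again.

\section{The Mass Limits in General Relativity}

We now allow the gravitational field to be arbitrarily strong. Write the interior metric as
\be
ds^2=-e^\nu dt^2+\frac{dr^2}{N^2}+r^2d\Omega^2,\qquad N^2=1-\frac{2m}{r}+\frac{q^2}{r^2},
\ee
with $N>0$ for $r\le R$. Let $\epsilon$ be the energy density, assumed bounded, and $\rho$ the rest mass density of the nuclei. The equilibrium equations are \cite{Bekenstein71}
\begin{gather}
p'=-\frac{\epsilon+p}{r^2N^2}\left(m-\frac{q^2}{r}+4\pi r^3p\right)+\frac{qq'}{4\pi r^4},\label{TOV}\\
m'=4\pi r^2\epsilon+\frac{qq'}{r},\qquad q'=\frac{4\pi r^2\rho_q}{N},\qquad b'=\frac{4\pi r^2\rho}{N}.\label{mqb}
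\end{gather}
Here $M=m(R)$ is the mass of the exterior Reissner-Nordstr\"om solution, and $B=b(R)$ is the total nuclear rest mass. Besides Eq.~(\ref{eos}) we assume
\be\label{eos2}
\epsilon\ge\rho+3p .
\ee
White dwarf matter satisfies this because the energy $\sqrt{k^2+m_e^2}$ of an electron exceeds its contribution to $3p$. The lattice correction contributes equally to $\epsilon$ and $3p$.

We claim that Eq.~(\ref{main1}), and with it Eq.~(\ref{closed}), holds unchanged for every such star. The suitable variable is the Brown-York mass $\mu$ \cite{BY93}. Define
\be
\mu=r(1-N),\qquad D=\frac{\mu^2-q^2}{2},\qquad Z=D+4\pi r^4p,\qquad h=\frac{Z}{rN},\qquad w=\frac{4\pi r^2(\epsilon+p)}{N}.
\ee
Since $[r(1-N^2)]'=8\pi r^2\epsilon+q^2/r^2$, we have $0<N<1$ and $\mu>0$ for $r>0$, and $\mu=O(r^3)$ at the center. In particular $b'\ge4\pi r^2\rho$, which is the first condition in Eq.~(\ref{hyp}).

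The definitions give $m=\mu-D/r$ and $m-q^2/r+4\pi r^3p=N(\mu+h)$. Equations (\ref{TOV}) and (\ref{mqb}) then become
\be\label{mup}
\mu'=\frac{4\pi r^2\epsilon}{N}-\frac{D}{r^2N}=w-\frac hr,\qquad4\pi r^4p'=-w(\mu+h)+qq' .
\ee
Combining them, we obtain
\be\label{DZ}
D'+4\pi r^4p'=-h\left(w+\frac\mu r\right),\qquad Z'+\frac{w+\mu/r}{rN}\,Z=16\pi r^3p .
\ee
The second equation is linear in $Z$, with a bounded coefficient, a positive source and $Z(0)=0$. Hence $Z>0$ and $h>0$ for $0<r\le R$. The first equation now gives $D'\le-4\pi r^4p'$, which is the second condition in Eq.~(\ref{hyp}).

It remains to compare $b$ with $\mu$ and $M$. Insert $Z=rNh$ and $(rN)'=1-w+h/r$ into Eq.~(\ref{DZ}), and multiply the first of Eqs.~(\ref{mup}) by $rN$. The results are
\be
rNh'=16\pi r^3p-h-\frac{h(h+\mu)}{r},\qquad rN\mu'=4\pi r^3(\epsilon+p)-h+\frac{\mu h}{r}.
\ee
Their difference gives the exact identity
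\be\label{key}
N\,(\mu-h-b)'=4\pi r^2(\epsilon-\rho-3p)+\frac{h(h+2\mu)}{r^2}.
\ee
The right side is positive by Eq.~(\ref{eos2}), so $\mu>b+h$ for $r>0$. At the surface $Z=D$ and therefore $M=\mu-Nh$. We conclude that
\be\label{order}
\mu(r)>b(r)\quad(r>0),\qquad\mu(R)>M>B .
\ee
This supplies the third condition in Eq.~(\ref{hyp}). It also gives Eq.~(\ref{c12}) with $c_1=1$ and $c_2=Q_m^2$. The proofs of Eqs.~(\ref{main1}) and (\ref{closed}) used nothing else about the star, so the claim follows.

We turn to stable stars of uniform composition. A displaced element in pressure balance has the same $\epsilon$ and $\rho$ as its surroundings, and the local electric field is $q/r^2$. The local buoyancy criterion is therefore again Eq.~(\ref{conv}), now with $s=\rho_q/\rho=dq/db$, and this is what we mean here by convective stability. The case $Q=0$ is immediate, so take $Q>0$. As in Eq.~(\ref{chord}), $0\le q\le Qb/B$. If $Q<B$, then $2D\ge(1-Q^2/B^2)b^2$, and the argument of Sec.~III applies with $B$ in place of $M$. It gives
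\be\label{restmass}
B^2-Q^2\le\Mch^{2/3}B^{4/3}.
\ee
This is trivially true for $Q\ge B$, so it holds for every convectively stable star.

The stronger statement (\ref{main2}) for the gravitational mass holds under two mild conditions. The first is $Q<B$, the analogue of $\alpha^2\beta<1$ in \cite{LZW14}. The second is that the adiabatic index $\Gamma=d\ln p/d\ln\rho$ satisfies $0<\Gamma\le2$, as it does for the electron gas.

For the proof, note that $q<b<\mu$, so $D>0$. In the charged region $r>r_1$ define
\be
\kappa=\frac{q\,\epsilon}{\rho_q}=\frac{\epsilon}{\rho}\,\frac qs .
\ee
Convexity gives $q/s\le b-b(r_1)$, so $\kappa\to0$ as $r\to r_1$. The first law $d\epsilon=(\epsilon+p)\,d\rho/\rho$ gives $d\ln(\epsilon/\rho)=dp/(\Gamma\epsilon)$. Since $s$ is nondecreasing, $\kappa$ can only jump downward, and between jumps Eq.~(\ref{mup}) yields
\be
\kappa'\le\frac{4\pi r^2\epsilon}{N}+\frac{\kappa p'}{\Gamma\epsilon}
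=\frac{4\pi r^2\epsilon}{N}-\frac{(1+p/\epsilon)\,\kappa\,(\mu+h)-q^2}{\Gamma r^2N}.
\ee
Wherever $\kappa>\mu$, the last numerator exceeds $2D$, and $\Gamma\le2$ then implies $\kappa'\le\mu'$. Thus $\kappa-\mu$ can never become positive. Consequently
\be
\frac{q'}{q}=\frac{4\pi r^2\epsilon}{N\kappa}\ge\frac{4\pi r^2\epsilon}{N\mu}\ge\frac{\mu'}{\mu}.
\ee
The ratio $q/\mu$ is therefore nondecreasing, and $q/\mu\le Q/\mu(R)<Q/M$. Hence $2D\ge(1-Q^2/M^2)\mu^2$. Together with Eq.~(\ref{order}), this gives Eq.~(\ref{c12}) with $c_1=1-Q^2/M^2$ and $c_2=0$, and Eq.~(\ref{main2}) follows.

Neither limit can be lowered under these assumptions. The matter $p=K\rho^{4/3}$, $\epsilon=\rho+3p$ satisfies all of them. In the scaled variables of Sec.~II its relativistic corrections are of order $K\rho_0^{1/3}$, so the Newtonian stars (\ref{core}) and (\ref{LZW}) are recovered as $\rho_0\to0$. For the electron gas with its physical mass, the limits are upper bounds which we do not claim to be approached in general relativity. Already at $Q=0$ the relativistic maximum lies a few percent below $\Mch$ \cite{Carvalho18}. As a check, the $2.203M_\odot$ model of \cite{Carvalho18} carries $2.058\times10^{20}$ C, consistent with Tab.~\ref{tab}.

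\section{Conclusions}

We have found the Chandrasekhar limit of a charged white dwarf without prescribing its charge profile. Over all static spherical configurations, the limit is the mass (\ref{main1}) of a hollow Lane-Emden sphere with the charge on its inner wall. Over convectively stable configurations, it is given by Eq.~(\ref{main2}). Both results carry over to general relativity under the conditions stated in Sec.~IV.

This settles the question about the charge distribution raised in \cite{LZW14}. Concentrating the charge toward the center does reduce the amount needed. In the mass range of the overluminous supernovae, however, the reduction is less than a factor of two, and for uniform composition any reduction makes the star convectively unstable. For $M\ge2.1M_\odot$, the electric field must somewhere exceed $7\times10^{17}(10^3\,{\rm km}/R)^2$ V/m. The problems of conduction and pair creation, which the model ignores, therefore cannot be removed by a better choice of profile.

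Two extensions remain open. One is whether Eq.~(\ref{main1}) holds for static stars without spherical symmetry. The other is whether Eq.~(\ref{main2}) survives composition gradients in general relativity, as it does in Newtonian theory when the pressure decreases outward.

\end{document}
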